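\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ts}{\Theta^*}
\newcommand{\Th}{\widehat{\Theta}}
\newcommand{\Oh}{\widehat{\Omega}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Risk}{\mathfrak{M}}
\newcommand{\Had}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\np}[1]{\|#1\|_{\pi}}
\newcommand{\nn}[1]{\|#1\|_{n}}
\newcommand{\nw}[1]{\|#1\|_{\omega(1)}}
\newcommand{\ninf}[1]{\|#1\|_{\infty}}
\newcommand{\nop}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Restricted strong convexity and matrix completion under arbitrary sampling: Sharp rates with noise}
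\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the completion of a matrix with bounded entries from noisy samples whose locations follow an arbitrary distribution. We prove a restricted strong convexity bound that holds for every sampling distribution and every sample size, over a range of rank and spikiness that is optimal up to a constant. We then determine the minimax risk for matrices of rank $r$, up to universal constants, for each individual sampling distribution, provided that the noise level is at least comparable to the bound on the entries. The risk is the value of a minimum cut, and it is attained by an estimator that does not know the distribution. For row/column weighted sampling, we show that the weighted nuclear norm estimator needs neither a logarithmic factor nor a lower bound on the weights, for exactly or nearly low-rank matrices. Two further results mark the limits of these statements. Without noise, the minimax risk is NP-hard to approximate. For general sampling, attaining it efficiently would give an efficient test for a block model on which we prove that low-degree polynomials fail.
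\end{abstract}

\section{Introduction}

In noisy matrix completion, one observes $n$ randomly located entries of a $d_r\times d_c$ matrix, each with an error, and seeks to estimate the rest. A matrix of rank $r$ is described by about $rd$ parameters, where $d=d_r+d_c$, so one hopes for a mean-squared error of order $rd/n$. In applications such as collaborative filtering, the locations are far from uniform. Some users and items are much more active than others, and the items that a user rates depend on the user.

Negahban and Wainwright~\cite{NW} treated the case where the row and column of each sample are drawn independently, each with probability at least $1/L$ times the uniform one. Their main theorem is a restricted strong convexity (RSC) bound: the samples capture a fixed fraction of the norm of every matrix whose spikiness and rank measures have product at most of order $\sqrt{n/(d\log d)}$. From it they derived the rate $rd\log d/n$ for a weighted nuclear norm estimator of the kind proposed in~\cite{SalSre}. They asked what happens when the sampling probabilities vary from entry to entry. Later work allowed such variation~\cite{Klopp14} and removed the logarithm~\cite{Klopp15,LW}, but only when the probabilities are bounded below, the marginals are bounded above, and $n$ is large enough. For unrestricted sampling, the bounds known to us lose either logarithmic factors or a square root~\cite{SAJ,SS,FS,LA}. Section~\ref{SecCompare} gives details.

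This paper removes those restrictions. Theorem~\ref{ThmRSC} establishes RSC over the optimal range $\sqrt{n/d}$ for every sampling distribution. Theorems~\ref{ThmUpper} and~\ref{ThmLower} show that, unless the noise is small, the minimax risk under each distribution is the value of an explicit minimum cut. This value is at most of order $rd/n$, and it can be much smaller. The estimator in Theorem~\ref{ThmUpper} involves a rank constraint. For the sampling model of~\cite{NW}, Theorem~\ref{ThmSDP} shows that a convex program achieves the rate $rd/n$, and its analogue for near low-rank matrices, with no dependence on $L$. It is natural to ask for a formula that also covers small noise, and for an efficient estimator that covers all distributions. Proposition~\ref{PropNP} rules out the first unless $\mathrm{P}=\mathrm{NP}$. Proposition~\ref{PropLD} rules out the second under an average-case hardness conjecture, for which it also supplies evidence.

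Section~\ref{SecBack} sets up the problem and Section~\ref{SecMain} states the results. The bounds on estimation error are proved in Section~\ref{SecProofs}, and the RSC bound in Section~\ref{SecProofRSC}. Section~\ref{SecDiscuss} lists open questions, and the appendices contain the remaining proofs.

\section{Background and problem formulation}
\label{SecBack}

Throughout, $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants, and $c,c_0,c_1,\ldots$ are positive universal constants. The value of $c$ may change between occurrences.

\subsection{General and weighted sampling models}

Let $\pi$ be a probability distribution on the entries $e=(j,k)\in[d_r]\times[d_c]$. We observe
\begin{equation}
\label{EqnModel}
(e_i,y_i),\qquad y_i=\Ts_{e_i}+\xi_i,\qquad i=1,\ldots,n,
\end{equation}
where the pairs $(e_i,\xi_i)$ are i.i.d., $e_i\sim\pi$, and $\E[\xi_i\mid e_i]=0$. We use one of two conditions on the noise:
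\[
\text{(G)}\quad \E[\exp(s\xi_i)\mid e_i]\le \exp(s^2\nu^2/2)\ \text{ for all } s\in\R,
\qquad\qquad
\text{(M)}\quad \E[\xi_i^8\mid e_i]\le\nu^8 .
\]
Condition (M) covers sub-exponential noise. The population and empirical seminorms are
\[
\np{\Delta}^2=\sum_e\pi_e\Delta_e^2,\qquad \nn{\Delta}^2=\frac1n\sum_{i=1}^n\Delta_{e_i}^2 ,
\]
and $\ninf{\Delta}=\max_e|\Delta_e|$. For $a>0$ and $1\le r\le\min\{d_r,d_c\}$, we put
\[
\M(r,a)=\{\Theta:\rank\Theta\le r,\ \ninf{\Theta}\le a\},\qquad
\tau=\frac{(\nu\vee a)^2}{n},\qquad \delta_n=\sqrt{d\tau}.
\]

We call $\pi$ a \emph{product distribution} if $\pi_{jk}=R_jC_k$ for probability vectors $R$ and $C$, which we also view as diagonal matrices. In this case $\np{\Delta}$ is the Frobenius norm of $\sqrt R\Delta\sqrt C$, and we write $\nw{\Delta}$ for the nuclear norm of that matrix. The model of~\cite{NW} is the product case with $R_j\ge1/(Ld_r)$ and $C_k\ge 1/(Ld_c)$. Our matrices are theirs multiplied by $\sqrt{d_rd_c}$, so their spikiness bound $\alpha^*$ implies $\ninf{\Ts}\le L\alpha^*$.

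\subsection{Measures of spikiness and rank}

For a matrix with $\np{\Delta}>0$, define
\[
\alpha(\Delta)=\frac{\ninf{\Delta}}{\np{\Delta}},\qquad
\beta(\Delta)=\begin{cases}\nw{\Delta}/\np{\Delta}&\text{if $\pi$ is a product distribution,}\\[2pt]
\sqrt{\rank\Delta}&\text{otherwise.}\end{cases}
\]
In both cases $1\le\beta(\Delta)\le\sqrt{\rank\Delta}$. In the model of~\cite{NW}, $\beta$ is their rank measure, and $\alpha$ is at most $L$ times their spikiness ratio.

\subsection{A minimum cut}

The following quantity will describe the risk. For $u>0$, let
\begin{equation}
\label{EqnPsi}
\Psi(\pi,u)=\min_{S\subseteq[d_r],\;T\subseteq[d_c]}\Big\{ru\,(|S|+|T|)+\sum_{e\notin S\times T}\min\{a^2\pi_e,\,u\}\Big\}.
\end{equation}
Inside the block $S\times T$ we pay $u$ for each parameter of a rank $r$ matrix. Each entry outside it is either estimated separately, at cost $u$, or given up, at cost $a^2\pi_e$. Accordingly, call $\Omega=(S\times T)\cup E$ a \emph{pattern}, where $E$ is a set of entries outside $S\times T$, and give it the size $\kappa(\Omega)=r(|S|+|T|)+|E|$. We regard $S$, $T$ and $E$ as part of the pattern. Then
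\begin{equation}
\label{EqnPattern}
\Psi(\pi,u)=\min_\Omega\big\{u\,\kappa(\Omega)+a^2\pi(\Omega^c)\big\},
\qquad\text{and so}\qquad
\min\{a^2,u\}\le\Psi(\pi,u)\le\min\{a^2,rdu\}.
\end{equation}

Now form a network as follows. A source is joined to each entry $e$ with capacity $\min\{a^2\pi_e,u\}$. Each entry is joined to its row and to its column with infinite capacity. Each row and column is joined to a sink with capacity $ru$. If $S$ and $T$ are the rows and columns on the source side of a cut, the cheapest such cut has the value in braces in~\eqref{EqnPsi}. Hence $\Psi(\pi,u)$ equals the maximum flow, and it can be computed in polynomial time.

\section{Main results and their consequences}
\label{SecMain}

\subsection{Restricted strong convexity for arbitrary sampling}

\begin{theorem}
\label{ThmRSC}
There is a universal constant $c_0$ such that, for every $\pi$, every $n$ and every $t\ge d$, with probability at least $1-2\exp(-t)$,
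\begin{equation}
\label{EqnRSC}
\frac12\np{\Delta}^2\le\nn{\Delta}^2\le\frac32\np{\Delta}^2
\qquad\text{for all $\Delta$ with}\quad \alpha(\Delta)\,\beta(\Delta)\le\frac1{c_0}\sqrt{\frac nt}.
\end{equation}
\end{theorem}

The choice $t=d\log d$ recovers Theorem~1 of~\cite{NW}, with the dependence on $L$ that appears in its proof. The choice $t=d$ removes the logarithm, and the resulting range is optimal for every rank. Indeed, suppose that $\pi$ is uniform and $rd\le n\le d_rd_c$. We show in Section~\ref{SecProofLower} that, with probability at least $1/7$, some matrix of rank at most $r$ has $\nn{\Delta}=0$ and $\alpha(\Delta)\sqrt r\lesssim\sqrt{n/d}$.

\subsection{Consequences for noisy matrix completion}

Our first estimator is least squares on a subset of the data. Let $\widehat\pi$ be the empirical distribution of $e_1,\ldots,e_n$. Let $\Oh$ be a pattern that attains $\Psi(\widehat\pi,\tau)$, chosen without looking at the responses, and set
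\begin{equation}
\label{EqnLS}
\Th\in\arg\min_{\Theta\in\M(r,a)}\ \sum_{i:\,e_i\in\Oh}(y_i-\Theta_{e_i})^2 .
\end{equation}
This estimator uses $r$, $a$ and $\nu$, but not $\pi$.

\begin{theorem}
\label{ThmUpper}
Suppose that (G) holds and $\ninf{\Ts}\le a$. For every $\pi$, every $n$ and every $t>0$, with probability at least $1-5\exp(-t)$, the estimator~\eqref{EqnLS} satisfies
\[
\np{\Th-\Ts}^2\ \lesssim\ \min_{\Theta\in\M(r,a)}\np{\Theta-\Ts}^2+\Psi(\pi,\tau)+\tau t .
\]
\end{theorem}

The error never exceeds $4a^2$. Integrating the tail and using~\eqref{EqnPattern} therefore gives the following bound.

\begin{corollary}[Exactly low-rank matrices]
\label{CorExact}
If (G) holds and $\Ts\in\M(r,a)$, then for every $\pi$ and $n$,
\[
\E\np{\Th-\Ts}^2\ \lesssim\ \Psi(\pi,\tau)\ \le\ (\nu\vee a)^2\,\frac{rd}{n}.
\]
\end{corollary}

For a product distribution with known marginals, we can use the convex program
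\begin{equation}
\label{EqnSDP}
\Th\in\arg\min_{\ninf{\Theta}\le a}\Big\{\frac1n\sum_{i=1}^n(y_i-\Theta_{e_i})^2+\lambda\nw{\Theta}\Big\}.
\end{equation}
This is the estimator of~\cite{NW}, except that the entrywise constraint is unweighted. Let $\sigma_1^*\ge\sigma_2^*\ge\cdots$ be the singular values of $\sqrt R\Ts\sqrt C$.

\begin{theorem}
\label{ThmSDP}
Let $\pi$ be any product distribution, and suppose that (M) holds and $\ninf{\Ts}\le a$. If $\lambda\ge c_1\delta_n$, then for every $n$ and every integer $r\ge1$, with probability at least $1-c_2/d$, every solution of~\eqref{EqnSDP} satisfies
\[
\np{\Th-\Ts}^2\le 24\,r\lambda^2+12\,\lambda\sum_{j>r}\sigma_j^* .
\]
\end{theorem}

\begin{corollary}[Near low-rank matrices]
\label{CorApprox}
In the setting of Theorem~\ref{ThmSDP}, let $\lambda=c_1\delta_n$ and $q\in[0,1]$. Suppose that $\sum_j(\sigma_j^*)^q\le\rho_q$, where $0^0=0$ and $\rho_q\ge\delta_n^q$. Then with probability at least $1-c_2/d$,
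\[
\np{\Th-\Ts}^2\lesssim\rho_q\Big((\nu\vee a)^2\,\frac dn\Big)^{1-q/2}.
\]
\end{corollary}

To see this, take $r=\lceil\rho_q\delta_n^{-q}\rceil$. Then $\sigma_j^*\le\delta_n$ for $j>r$, so that $\sum_{j>r}\sigma_j^*\le\delta_n^{1-q}\rho_q$.

\subsection{Information-theoretic lower bounds}

Let the noise be $N(0,\nu^2)$, and define the minimax risk
\[
\Risk(\pi)=\inf_{\widetilde\Theta}\ \sup_{\Ts\in\M(r,a)}\E\np{\widetilde\Theta-\Ts}^2 ,
\]
where the estimator $\widetilde\Theta$ may depend on $\pi$.

\begin{theorem}
\label{ThmLower}
\begin{enumerate}
\item[(a)] For every $\pi$, $n$ and $\nu>0$, we have $\Risk(\pi)\gtrsim\Psi(\pi,\nu^2/n)$. In particular,
\begin{equation}
\label{EqnExact}
\Risk(\pi)\asymp\Psi(\pi,\nu^2/n)\qquad\text{whenever }\nu\ge a.
\end{equation}
\item[(b)] If $\pi$ is uniform and $2\le n\le d_rd_c$, then for every $\nu\ge0$,
\[
\Risk(\pi)\asymp\min\Big\{a^2,\ (\nu\vee a)^2\,\frac{rd}{n}\Big\}.
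\]
\item[(c)] In the setting of (b), suppose that $1\le\rho_q\delta_n^{-q}\le\min\{d_r,d_c,a^2/\delta_n^2\}$. Then for every estimator there is a matrix satisfying the hypotheses of Corollary~\ref{CorApprox} on which the squared error is at least $c\rho_q\delta_n^{2-q}$ with probability at least $c$.
\end{enumerate}
\end{theorem}

Since $\Psi(\pi,su)\le s\Psi(\pi,u)$ for $s\ge1$, formula~\eqref{EqnExact} also holds when $\nu$ is any fixed fraction of $a$, with constants depending on that fraction.

\medskip\noindent\textbf{Example.}
Let $d_r=d_c$, $r=a=\nu=1$, and $\pi_{jk}\propto(jk)^{-\gamma}$ for a fixed $\gamma>1$. Suppose that $m=\lfloor n^{1/\gamma}\rfloor\le d_r$. The choice $S=T=[m]$ bounds $\Psi$ by a multiple of $m/n$. Conversely, each entry $(j,1)$ with $j\le m$ costs a multiple of $1/n$ in~\eqref{EqnPsi}, whether or not $j\in S$. So the minimax risk is of order $n^{1/\gamma-1}$, whatever the dimension.

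\subsection{Computational limits}

Formula~\eqref{EqnExact} does not extend to small noise, and no other tractable formula can replace it. Let $G$ be a graph on $[N]$ with at least one edge, and let $\iota(G)$ be its independence number. Put $n=N^4$. Define $\pi_G$ on $[N]^2$ by giving mass $1/n$ to each diagonal entry and spreading the rest evenly over the ordered pairs of adjacent vertices.

\begin{proposition}
\label{PropNP}
For $r=a=1$ and $\nu=0$, we have $\Risk(\pi_G)\asymp\iota(G)/n$.
\end{proposition}

It is NP-hard to approximate $\iota(G)$ within $N^{1-\epsilon}$, for any fixed $\epsilon>0$~\cite{Zuck}. The same is therefore true of the noiseless minimax risk.

We next ask whether~\eqref{EqnLS} can be replaced by an efficient estimator. Let $\Had$ be a Hadamard matrix of order $h$, a power of two. Form a random $N\times N$ matrix $A_{jk}=s_js'_k\Had_{x_jx'_k}$ from independent uniform signs $s_j,s'_k$ and independent uniform labels $x_j,x_k'\in[h]$. Let $B$ be an independent copy of $A$. For a small constant $c_3\le1/4$ and $h\le D\le c_3h^2$, set
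\[
\eta=\sqrt{c_3h/D},\qquad \Theta=\tfrac12(A-B),\qquad w_{jk}=1+(1-\eta)A_{jk}B_{jk}.
\]
Under the law $\mathbb P$, given $A$ and $B$, each triple $(j,k,y)$ with $y=\pm1$ is observed an independent Poisson number of times, with mean $\frac D{2N}w_{jk}(1+y\Theta_{jk})$. Under $\mathbb Q$, all these means equal $\frac D{2N}$. Thus $\mathbb P$ is a bipartite stochastic block model with labelled edges and average degree $D$.

\begin{proposition}
\label{PropLD}
Fix $h$ and $D$ as above, and let $N\to\infty$.
\begin{enumerate}
\item[(a)] The projection of $d\mathbb P/d\mathbb Q$ onto polynomials of degree at most $N/h^4$ in the counts stays bounded in $L^2(\mathbb Q)$.
\item[(b)] Let $n=\lfloor DN/4\rfloor$. Suppose that an estimator achieves $\np{\Th-\Ts}^2\le\eta/4$ with probability $1-o(1)$, uniformly over unknown $\pi$ and $\Ts\in\M(2h,1)$, when the responses are $\pm1$. Then one call to it and polynomial extra time give a test of $\mathbb P$ against $\mathbb Q$ whose errors tend to zero.
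\end{enumerate}
\end{proposition}

The bounds $D\le c_3h^2$ and $D\eta^2\le c_3h$ place the model below the Kesten--Stigum threshold, where efficient inference is conjectured to be impossible~\cite{DKMZ,HLM}. Part (a) proves the low-degree form of this prediction~\cite{HS,KWB}. It is evidence for the conjecture and not a proof, since the low-degree heuristic fails for some other problems~\cite{Mao}.

With $r=2h$ we have $\eta\asymp\sqrt{rd/n}$. So if no polynomial-time test of $\mathbb P$ against $\mathbb Q$ has vanishing errors, then no polynomial-time estimator improves on the order $\sqrt{rd/n}$ for all $\pi$ in the range $rd\le n\le cr^2d$. The max-norm semidefinite program attains this slower rate~\cite{SS,FS}, whereas Theorem~\ref{ThmUpper} gives $rd/n$.

\subsection{Comparison to other work}
\label{SecCompare}

\paragraph{Upper bounds.}
Let $m=\min\{d_r,d_c\}$. Klopp~\cite{Klopp14} assumed that the marginals are $O(1/m)$ and that $\pi_e\ge1/(\mu d_rd_c)$. She bounded the normalized squared Frobenius error by $\mu^2(\nu\vee a)^2rd\log d/n$, plus a remainder. Bounds without the logarithm were obtained for uniform sampling in~\cite{KMO}, with a dependence on the aspect ratio, and for nearly uniform Bernoulli sampling with $n\gtrsim m\log d$ in~\cite{Klopp15}. The strongest result that we know for model~\eqref{EqnModel} is due to Liu and Weng~\cite{LW}. They remove the logarithm from the bound of~\cite{Klopp14} under the further conditions $\max_e\pi_e\lesssim1/(m\log^3d)$ and $n\gtrsim m\log^4d$. Corollary~\ref{CorExact} needs none of these assumptions. When $\pi_e\ge1/(\mu d_rd_c)$, it gives the Frobenius bound with $\mu$ in place of $\mu^2$. However, the estimators in~\cite{LW} are convex and one of them tolerates heavier tails, while our convex estimator is limited to product distributions.

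For arbitrary $\pi$, Srebro, Alon and Jaakkola~\cite{SAJ} bounded the pseudo-dimension of low-rank matrices by counting sign patterns. This route gives $rd/n$ up to logarithmic factors. Bounds based on the max-norm or on weighted Schatten norms are of order $\sqrt{rd/n}$ at constant noise~\cite{SS,FS,LA}.

\paragraph{Lower bounds.}
The lower bound in~\cite{NW} is for uniform sampling and allows spikiness of order $\sqrt{\log d}$. Those in~\cite{KLT,Klopp15} are for uniform sampling and contain $\nu\wedge a$ where Theorem~\ref{ThmLower}(b) has $\nu\vee a$. Chen, Xi and Yu~\cite{CXY} use network flows of a different kind to study the error at a single entry of an additive or rank-one matrix under a fixed pattern. We know of no earlier determination of the risk for every sampling distribution. The hardness results in~\cite{HMRW,CH} concern algorithms whose output must have low rank, or nearly so, while Proposition~\ref{PropLD} allows any output.

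\paragraph{Techniques.}
The main tool for general $\pi$ is an entropy bound that does not depend on the ambient dimension (Lemma~\ref{LemEntropy}). It combines Warren's theorem~\cite{Warren}, used for matrices in~\cite{SAJ}, with Dudley's random extraction argument~\cite{Dudley}, applied to Gaussian hyperplanes. The covering bounds for polynomial images in~\cite{ZK} contain the logarithm of the ambient dimension. For product distributions, we delete $O(d)$ samples before bounding an operator norm. Trimming of this kind appears in~\cite{FO,KMO,LLV}, and our count of walks draws on~\cite{Seginer,BBK}. Passing from estimation to testing by sample splitting is used for block models in~\cite{DHSS}.

\section{Proofs for noisy matrix completion}
\label{SecProofs}

\subsection{Some useful lemmas}

Let $\varepsilon_1,\varepsilon_2,\ldots$ be independent uniform signs, independent of the data. For a set $\F$ of matrices, define
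\[
Z(\F)=\sup_{\Delta\in\F}\big|\nn{\Delta}^2-\np{\Delta}^2\big|,\qquad
\mathcal R(\F)=\E\sup_{\Delta\in\F}\Big|\frac1n\sum_{i=1}^n\varepsilon_i\Delta_{e_i}\Big| .
\]
Suppose that $\ninf{\Delta}\le b$ and $\np{\Delta}\le\rho$ on $\F$. Symmetrization, contraction and Bousquet's inequality~\cite[Chapters 11 and 12]{BLM} give
\begin{equation}
\label{EqnTal}
\E Z(\F)\le8b\,\mathcal R(\F),\qquad
Z(\F)\lesssim\E Z(\F)+b\rho\sqrt{\frac tn}+\frac{b^2t}n ,
\end{equation}
the second bound with probability at least $1-\exp(-t)$.

A \emph{quadratic cone with $\kappa$ parameters} is a set $\V$ of matrices that is closed under scalar multiplication and is the image of $\R^\kappa$ under a polynomial map of degree at most two. For instance, the matrices of rank at most $s$ form such a cone with $sd$ parameters.

\begin{lemma}
\label{LemEntropy}
Let $\V$ be a quadratic cone with $\kappa$ parameters, and let $\|\cdot\|$ be any seminorm given by a positive semidefinite quadratic form. For $0<\delta\le1$, every $\delta$-separated subset of $\{\Delta\in\V:\|\Delta\|\le1\}$ has at most $(330/\delta)^{2\kappa}$ elements.
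\end{lemma}

The proof is in Appendix~\ref{AppEntropy}. Condition on $e_1,\ldots,e_n$ and apply the lemma to $\nn{\cdot}$. Under (G), the process $n^{-1/2}\sum_i\xi_i\Delta_{e_i}$ has sub-Gaussian increments for $\nu\nn{\cdot}$. The entropy integral of the unit ball of $\V$ is $O(\sqrt\kappa)$. Dudley's inequality~\cite[Theorems 8.1.3 and 8.1.6]{Ver} therefore gives
\begin{equation}
\label{EqnDudley}
\E_\varepsilon\sup_{\Delta\in\V,\,\nn{\Delta}\le1}\Big|\frac1n\sum_i\varepsilon_i\Delta_{e_i}\Big|\lesssim\sqrt{\frac\kappa n},
\qquad
\sup_{\Delta\in\V,\,\nn{\Delta}\le1}\Big|\frac1n\sum_i\xi_i\Delta_{e_i}\Big|\lesssim\nu\sqrt{\frac{\kappa+t}n},
\end{equation}
the second bound with conditional probability at least $1-2\exp(-t)$.

\begin{lemma}
\label{LemCone}
Let $\V$ be a quadratic cone with $\kappa$ parameters, and let $t>0$. For every $\pi$, with probability at least $1-\exp(-t)$, the two inequalities in~\eqref{EqnRSC} hold for all $\Delta\in\V$ with $\alpha(\Delta)\le c_4\sqrt{n/(\kappa+t)}$. On this event,
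\begin{equation}
\label{EqnCone}
\np{\Delta}^2\le2\nn{\Delta}^2+c_4^{-2}\ninf{\Delta}^2\,\frac{\kappa+t}n\qquad\text{for all }\Delta\in\V .
\end{equation}
\end{lemma}

This is proved in Section~\ref{SecProofRSC}. The last lemma, proved in Appendix~\ref{AppNuc}, concerns the set $\K(b,\rho)=\{\Delta:\ninf{\Delta}\le b,\ \nw{\Delta}\le\rho\}$.

\begin{lemma}
\label{LemNuc}
Let $\pi$ be a product distribution, and let $(e_i,\zeta_i)$ be i.i.d.\ with $e_i\sim\pi$ and $\E[\zeta_i^4\mid e_i]\le1$. Then
\[
\E\sup_{\Delta\in\K(b,\rho)}\Big|\frac1n\sum_{i=1}^n\varepsilon_i\zeta_i\Delta_{e_i}\Big|\lesssim\rho\sqrt{\frac dn}+\frac{bd}n .
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{ThmUpper}}

Let $\Theta^\circ$ be a matrix in $\M(r,a)$ closest to $\Ts$ in $\np{\cdot}$, and let $\Omega$ be a pattern that attains $\Psi=\Psi(\pi,\tau)$. Write
\[
\Lambda=\np{\Theta^\circ-\Ts}^2+\Psi+\tau t,\qquad \Delta=\Th-\Theta^\circ .
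\]
Then $\rank\Delta\le2r$ and $\ninf{\Delta}\le2a$. Let $\Delta_\Omega$ equal $\Delta$ on $\Omega$ and zero elsewhere. If $\Omega=(S\times T)\cup E$, then $\Delta_\Omega$ belongs to the set $\V_\Omega$ of matrices that have rank at most $2r$ on $S\times T$, are arbitrary on $E$, and vanish off $\Omega$. This set is a quadratic cone with at most $2\kappa(\Omega)$ parameters.

By Bernstein's inequality, with probability at least $1-2\exp(-t)$,
\[
\widehat\pi(\Omega^c)\lesssim\pi(\Omega^c)+t/n\qquad\text{and}\qquad \nn{\Theta^\circ-\Ts}^2\lesssim\Lambda .
\]
Since $\Oh$ is optimal for $\widehat\pi$, it follows that
\begin{equation}
\label{EqnHat}
\tau\kappa(\Oh)+a^2\widehat\pi(\Oh^c)\le\tau\kappa(\Omega)+a^2\widehat\pi(\Omega^c)\lesssim\Lambda .
\end{equation}
Comparing $\Th$ with $\Theta^\circ$ in~\eqref{EqnLS} gives
\[
\nn{\Delta_{\Oh}}^2\le\frac2n\sum_i\xi_i\,(\Delta_{\Oh})_{e_i}+2\nn{\Theta^\circ-\Ts}\nn{\Delta_{\Oh}} .
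\]
The pattern $\Oh$ depends only on the locations, so~\eqref{EqnDudley} applies to $\V_{\Oh}$. Except on a further event of probability $2\exp(-t)$, we obtain
\[
\nn{\Delta_{\Oh}}^2\lesssim\tau\big(\kappa(\Oh)+t\big)+\nn{\Theta^\circ-\Ts}^2\lesssim\Lambda .
\]
The samples outside $\Oh$ contribute at most $4a^2\widehat\pi(\Oh^c)$ to $\nn{\Delta}^2$. Hence $\nn{\Delta}^2\lesssim\Lambda$ by~\eqref{EqnHat}.

Finally, apply~\eqref{EqnCone} to the deterministic cone $\V_\Omega$. Except on a further event of probability $\exp(-t)$,
\[
\np{\Delta}^2\le\np{\Delta_\Omega}^2+4a^2\pi(\Omega^c)\lesssim\nn{\Delta}^2+\tau\big(\kappa(\Omega)+t\big)+a^2\pi(\Omega^c)\lesssim\Lambda .
\]
The triangle inequality completes the proof. \qed

\subsection{Proof of Theorem~\ref{ThmSDP}}

Put $\Sigma=\sum_{j>r}\sigma_j^*$, $\rho=16r\lambda+8\Sigma$ and $\K=\K(2a,\rho)$. We take $c_1\ge1$, so that $\rho\ge\delta_n$. Note that $\np{\Delta}\le\rho$ on $\K$.

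\paragraph{The random terms.}
By Lemma~\ref{LemNuc} and~\eqref{EqnTal} with $t=d$, we have $Z(\K)\lesssim\delta_n\rho$ with probability at least $1-\exp(-d)$. Next let $W=\sup_{\Delta\in\K}n^{-1}\sum_i\xi_i\Delta_{e_i}$, where we may assume that $\nu>0$. Symmetrization and Lemma~\ref{LemNuc} with $\zeta_i=\xi_i/\nu$ give $\E W\lesssim\delta_n\rho$. The Efron--Stein bound for suprema of centered sums~\cite[Theorem 11.1]{BLM} gives
\[
n\Var W\le\E\sup_{\Delta\in\K}\frac1n\sum_i\xi_i^2\Delta_{e_i}^2+\nu^2\rho^2 .
\]
By symmetrization, contraction and Lemma~\ref{LemNuc} with $\zeta_i=\xi_i^2/\nu^2$, the expectation on the right is at most
\[
\nu^2\rho^2+ca\,\E\sup_{\Delta\in\K}\Big|\frac1n\sum_i\varepsilon_i\xi_i^2\Delta_{e_i}\Big|
\lesssim\nu^2\rho^2+\nu^2a\Big(\rho\sqrt{\frac dn}+\frac{ad}n\Big)\lesssim\nu^2\rho^2 .
\]
Thus $\Var W\lesssim\delta_n^2\rho^2/d$. By Chebyshev's inequality, if $c_1$ is large enough, then
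\begin{equation}
\label{EqnGood}
2W+Z(\K)\le\lambda\rho/2
\end{equation}
with probability at least $1-c_2/d$.

\paragraph{The deterministic argument.}
We use the decomposition from~\cite{RFP,NW}. Let $\Gamma_r$ be the rank $r$ truncation of the singular value decomposition of $\sqrt R\Ts\sqrt C$. Write $\sqrt R\Delta\sqrt C=\Delta'+\Delta''$, where $\Delta''$ is the projection onto matrices whose row and column spaces are orthogonal to those of $\Gamma_r$. The nuclear norm is additive on $\Gamma_r+\Delta''$. Also $\rank\Delta'\le2r$, so $\Delta'$ has nuclear norm at most $\sqrt{2r}\np{\Delta}$. The triangle inequality then gives
\[
\nw{\Ts+\Delta}-\nw{\Ts}\ge\nw{\Delta}-2\sqrt{2r}\np{\Delta}-2\Sigma .
\]
Suppose that $\Delta\in\K$ and that the objective in~\eqref{EqnSDP} is no larger at $\Ts+\Delta$ than at $\Ts$. By~\eqref{EqnGood},
\[
\np{\Delta}^2+\lambda\nw{\Delta}\le\frac{\lambda\rho}2+2\sqrt{2r}\,\lambda\np{\Delta}+2\lambda\Sigma .
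\]
Since $2\sqrt{2r}\lambda x\le x^2/2+4r\lambda^2$, this implies
\begin{equation}
\label{EqnInside}
\tfrac12\np{\Delta}^2+\lambda\nw{\Delta}\le\tfrac34\lambda\rho .
\end{equation}
If $\Th-\Ts$ were outside $\K$, we could shrink it to a matrix $\Delta\in\K$ with $\nw{\Delta}=\rho$. By convexity,~\eqref{EqnInside} would apply to $\Delta$, which is impossible. So~\eqref{EqnInside} holds for $\Th-\Ts$, and $\np{\Th-\Ts}^2\le\frac32\lambda\rho$. \qed

\subsection{Proof of Theorem~\ref{ThmLower}}
\label{SecProofLower}

The upper bounds follow from Corollary~\ref{CorExact} and~\eqref{EqnPattern}. For the lower bounds, we use Assouad's method~\cite{Tsy}. Given disjoint sets of entries $B$, called cells, and heights $\theta_B\ge0$, consider the matrices $\sum_B\pm\theta_B\one_B$. Suppose that changing any one sign moves the law of the data by at most $1-\gamma$ in total variation. On the cell $B$, the squared distances from any matrix to $\theta_B\one_B$ and to $-\theta_B\one_B$ sum to at least $2\theta_B^2\pi(B)$. Hence the risk of any estimator, averaged over the signs, is at least
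\begin{equation}
\label{EqnAssouad}
\gamma\sum_B\theta_B^2\,\pi(B).
\end{equation}

\paragraph{Part (a).}
Let $u=\nu^2/n$ and $\Psi=\Psi(\pi,u)$, and take a maximum flow in the network of Section~\ref{SecBack}. After transposing if necessary, at least half of it passes through rows. So there are numbers $x_{jk}\ge0$ with
\[
x_{jk}\le\min\{a^2\pi_{jk},u\},\qquad\sum_kx_{jk}\le ru,\qquad\sum_{j,k}x_{jk}\ge\Psi/2 .
\]
Give the columns independent uniform colors from $[r]$. A cell consists of the entries of one color in one row. For a cell $B$ in row $j$, the sum $X_B=\sum_{e\in B}x_e$ has mean $m_j=r^{-1}\sum_kx_{jk}\le u$ and variance at most $um_j$. Thus $\E X_B^2\le2um_j$. Since $\min\{X,u\}\ge X-X^2/(4u)$, we get $\E\min\{X_B,u\}\ge m_j/2$. Also $X_B\le a^2\pi(B)$. Summing over cells, we find a coloring with
\[
\sum_B\min\{a^2\pi(B),u\}\ge\Psi/4 .
\]
Choose $\theta_B\in[0,a]$ with $\theta_B^2\pi(B)=\min\{a^2\pi(B),u\}$. The resulting matrices have at most $r$ distinct columns, so they lie in $\M(r,a)$. Changing one sign gives Kullback--Leibler divergence $2n\theta_B^2\pi(B)/\nu^2\le2$. The Bretagnolle--Huber inequality~\cite{Tsy} allows $\gamma=\exp(-2)/2$, and~\eqref{EqnAssouad} gives the claim.

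\paragraph{Part (b).}
Assume that $d_r\ge d_c$. Sending $\min\{a^2\pi_e,r\tau/d_c\}$ from each entry through its row is a feasible flow, so $\Psi(\pi,\tau)\ge\min\{a^2,rd_r\tau\}$. Together with (a), this settles the case $\nu\ge a$.

For $\nu<a$, let $m=\lfloor\min\{d_c/r,\,d_rd_c/n\}\rfloor\ge1$, and choose $r$ disjoint groups of $m$ columns. A cell is the intersection of a row with a group, and $\theta_B=a$. Each cell has mass at most $1/n$, so it is unobserved with probability at least $(1-1/n)^n\ge1/4$. We may therefore take $\gamma=1/4$. The cells have total mass $rm/d_c\ge\frac12\min\{1,rd_r/n\}$, and~\eqref{EqnAssouad} gives the claim.

These cells also justify the remark after Theorem~\ref{ThmRSC}. With probability at least $1/7$, at least an eighth of them are unobserved. The indicator $\Delta$ of the unobserved cells then has rank at most $r$, $\nn{\Delta}=0$ and $\np{\Delta}^2\gtrsim rd/n$.

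\paragraph{Part (c).}
Use the constructions for (b) with $r=\lfloor\rho_q\delta_n^{-q}\rfloor$. Both have at most $rd$ cells, each with $\theta_B^2\pi(B)\le\tau$. So every matrix in the family has rank at most $r$ and squared norm at most $r\delta_n^2$. By H\"older's inequality, $\sum_j(\sigma_j^*)^q\le r\delta_n^q\le\rho_q$. The bound~\eqref{EqnAssouad} is of order $r\delta_n^2\asymp\rho_q\delta_n^{2-q}$. Rounding an estimator to the nearest member of the family at most doubles its error. The rounded estimator has squared error at most $4r\delta_n^2$, so the lower bound on its mean implies a lower bound with constant probability. \qed

\section{Proof of Theorem~\ref{ThmRSC}}
\label{SecProofRSC}

\subsection{Proof of Lemma~\ref{LemCone}}

Let $b=c_4\sqrt{n/(\kappa+t)}$ with $c_4\le1$, and let
\[
\F=\{\Delta\in\V:\np{\Delta}=1,\ \ninf{\Delta}\le b\}.
\]
By homogeneity, it suffices to show that $Z=Z(\F)$ is at most $1/2$. We may assume that $\F$ is nonempty. On $\F$ we have $\nn{\Delta}^2\le1+Z$. Hence~\eqref{EqnDudley} and Jensen's inequality give
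\[
\mathcal R(\F)\lesssim\sqrt{\kappa/n}\,\sqrt{1+\E Z}.
\]
By~\eqref{EqnTal}, $\E Z\lesssim c_4\sqrt{1+\E Z}$, and so $\E Z\lesssim c_4$. The two deviation terms in~\eqref{EqnTal} are also at most $c_4$. Thus $Z\le1/2$ with probability at least $1-\exp(-t)$ once $c_4$ is small enough. Inequality~\eqref{EqnCone} follows by considering separately the cases $\ninf{\Delta}\le b\np{\Delta}$ and $\ninf{\Delta}>b\np{\Delta}$. \qed

\subsection{Peeling over the rank measure}

Let $\Delta$ satisfy the condition in~\eqref{EqnRSC}, scaled so that $\np{\Delta}=1$. Put $s=\lceil\beta(\Delta)^2\rceil\le2\beta(\Delta)^2$. Then $\Delta$ belongs to
\[
\F_s=\big\{\Delta:\np{\Delta}=1,\ \beta(\Delta)^2\le s,\ \ninf{\Delta}\le b_s\big\},\qquad b_s=\frac1{c_0}\sqrt{\frac{2n}{st}} .
\]
Since $\sum_{s\ge1}\exp(-st)\le2\exp(-t)$, it suffices to show that $Z(\F_s)\le1/2$ with probability at least $1-\exp(-st)$.

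If $\pi$ is not a product distribution, then $\F_s$ lies in a quadratic cone with $sd\le st$ parameters. Lemma~\ref{LemCone}, with $st$ in place of $t$, gives the claim when $c_0\ge2/c_4$.

If $\pi$ is a product distribution, then $\F_s\subseteq\K(b_s,\sqrt s)$. By Lemma~\ref{LemNuc} and~\eqref{EqnTal}, with probability at least $1-\exp(-st)$,
\[
Z(\F_s)\lesssim b_s\Big(\sqrt{\frac{sd}n}+\frac{b_sd}n\Big)+b_s\sqrt{\frac{st}n}+\frac{b_s^2st}n\lesssim\frac1{c_0}+\frac1{c_0^2}.
\]
Taking $c_0$ large completes the proof. \qed

\section{Discussion}
\label{SecDiscuss}

We have shown that restricted strong convexity and the rate $rd/n$ require no assumption on the sampling distribution, and that a minimum cut describes the risk under each distribution when the noise is not small.

The computational picture is less complete. Our lower bound for efficient estimators rests on a conjecture about one block model, and we have not derived it from a more standard assumption such as the hardness of planted clique. It also uses the fact that $\pi$ is unknown, and it is restricted to $n\lesssim r^2d$. We do not know whether some polynomial-time estimator has error $\mathrm{poly}(r)\,d/n$ for every $\pi$. For product distributions, we have not addressed whether the marginals in~\eqref{EqnSDP} can be replaced by their empirical versions without loss.

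\appendix

\section{Proof of Lemma~\ref{LemEntropy}}
\label{AppEntropy}

We use Warren's theorem~\cite{Warren}: if $m\ge\kappa$, then $m$ real polynomials of degree at most two in $\kappa$ variables realize at most $(8\mathrm{e}m/\kappa)^\kappa$ sign patterns in $\{-1,1\}^m$. Here $\mathrm e=\exp(1)$.

After a linear map, we may assume that the seminorm is a Euclidean norm. Let $v_1,\ldots,v_M$ be $\delta$-separated points of the image of $\V$ in the unit ball, and write $M=\exp(\kappa x)$. We may assume that $x\ge1$.

For two of these points $v$ and $w$, the Gram determinant of $(v,1)$ and $(w,1)$ is
\[
\|v\|^2\|w\|^2-\langle v,w\rangle^2+\|v-w\|^2\ge\delta^2 .
\]
Both vectors have squared length at most $2$, so the angle between them is at least $\delta/2$. A standard Gaussian vector $(g,g_0)$ therefore gives $\langle g,v\rangle+g_0$ and $\langle g,w\rangle+g_0$ opposite signs with probability at least $\delta/7$.

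Draw $m=\lceil14\kappa x/\delta\rceil\le15\kappa x/\delta$ such affine functions independently. Almost surely, none of them vanishes at any $v_i$. The probability that two points receive the same sign pattern is at most $\binom M2\exp(-m\delta/7)\le1/2$. So some choice gives $M$ distinct patterns. Composed with the parametrization of $\V$, the affine functions become polynomials of degree at most two in $\kappa$ variables. Warren's theorem yields $\exp(x)\le120\,\mathrm{e}\,x/\delta$. Since $x\le\exp(x/2)$, we conclude that $\exp(x/2)\le330/\delta$. \qed

\section{Proof of Lemma~\ref{LemNuc}}
\label{AppNuc}

We need the following bound, which is proved in Appendix~\ref{AppWalk}.

\begin{lemma}
\label{LemWalk}
Let $w$ be a $d_r\times d_c$ matrix with independent nonnegative entries such that $\E w_e^2\le1/d$. Let the matrix $x$ be a function of $w$ such that $0\le x_e\le w_e$ and every row and column of $x$ has Euclidean norm at most one. If $(\varepsilon_e)$ are independent uniform signs, independent of $w$, then $\E\nop{(\varepsilon_ex_e)}^2\lesssim1$.
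\end{lemma}

The expected supremum of $|\sum_{i\le m}\varepsilon_i\zeta_i\Delta_{e_i}|$ is nondecreasing in $m$. A Poisson variable with mean $n$ is at least $n$ with probability at least $1/2$. At the cost of a factor of two, we may therefore assume that the number of terms is Poisson with mean $n$. The sums $Y_e=\sum_{i:e_i=e}\varepsilon_i\zeta_i$ are then independent and symmetric. With $\mu_e=n\pi_e$, they satisfy
\[
\E|Y_e|\le\mu_e,\qquad\E Y_e^2\le\mu_e,\qquad\E Y_e^4\le\mu_e+3\mu_e^2 .
\]
Put $w_e=|Y_e|/\sqrt{d\mu_e}$, with $w_e=0$ when $\mu_e=0$. Then $\E w_e^2\le1/d$. Call an entry \emph{light} if $0<\mu_e\le1$ and \emph{heavy} if $\mu_e>1$. We refer to rows and columns together as \emph{lines}.

\paragraph{Deleted entries.}
In each line, order the light entries by decreasing $\mu_e$. Delete a light entry $e$ if $w_e>1$, or if in one of its two lines the sum of $w_f^2$ over the preceding light entries $f$ exceeds $2$.

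For a light entry, $\E Y_e^4\le4\mu_e$, and so $\E|Y_e|^3\le2\mu_e$. Hence
\[
\E\big[|Y_e|\one\{w_e>1\}\big]\le\frac{\E|Y_e|^3}{d\mu_e}\le\frac2d .
\]
Each preceding entry $f$ has $\Var(w_f^2)\le4/(d^2\mu_f)\le4/(d^2\mu_e)$. Each of the two preceding sums is thus independent of $Y_e$, with mean at most $1$ and variance at most $4/(d\mu_e)$. By Chebyshev's inequality,
\[
\E\big[|Y_e|\one\{e\text{ is deleted}\}\big]\le\frac2d+2\mu_e\cdot\frac4{d\mu_e}=\frac{10}d .
\]
There are at most $d^2/4$ entries. So the deleted entries contribute at most $3bd/n$ to the expected supremum.

\paragraph{Retained entries.}
Let $\bar w$ be $w$ with the deleted entries set to zero. In any line, the retained light entries have squares summing to at most $3$, as one sees by considering the last of them. The squares of the heavy entries in a line have a sum with mean at most $1$ and variance at most $4/d$. The maximum of these $d$ sums therefore has mean at most $1+\sqrt{d\cdot4/d}=3$. Let $K$ be the larger of $1$ and the greatest Euclidean norm of a line of $\bar w$. We have shown that $\E K^2\le6$.

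By symmetry, $Y_e=\varepsilon_ew_e\sqrt{d\mu_e}$ for independent uniform signs $\varepsilon_e$ that are independent of $w$. Since $\mu_{jk}=nR_jC_k$, duality between the nuclear and operator norms gives, for $\Delta\in\K(b,\rho)$,
\[
\Big|\frac1n\sum_{e\text{ retained}}Y_e\Delta_e\Big|
=\sqrt{\frac dn}\,\Big|\sum_e\varepsilon_e\bar w_e(\sqrt R\Delta\sqrt C)_e\Big|
\le\rho\sqrt{\frac dn}\;K\,\nop{(\varepsilon_e\bar w_e/K)} .
\]
The Cauchy--Schwarz inequality and Lemma~\ref{LemWalk} with $x=\bar w/K$ finish the proof. \qed

\section{Proof of Lemma~\ref{LemWalk}}
\label{AppWalk}

The squared Frobenius norm of $x$ is at most $d$, so we may assume that $d$ is large. Then $m=\lfloor\log d\rfloor$ satisfies $m\ge1$ and $(m+1)^2\le\sqrt d$. View the entries as edges of the complete bipartite graph on $d$ vertices, and let $X$ be its symmetric adjacency matrix with weights $\varepsilon_ex_e$. For a walk $\gamma$, let $x(\gamma)$ be the product of $x_e$ over its steps. Call a walk \emph{even} if it uses every edge an even number of times. Then $\E_\varepsilon\tr X^{2m}$ is the sum of $x(\gamma)$ over even closed walks of length $2m$.

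\paragraph{Removing backtracks.}
Read a walk from left to right. Whenever a step reverses the latest uncancelled step, cancel both. The surviving steps form an even closed walk $\gamma'$ with the same starting vertex, in which no step reverses the previous one. Record for each step whether it survives, is cancelled later, or cancels an earlier step. There are at most $9^m$ such records.

Given the record and $\gamma'$, the cancelled steps trace out plane trees of known shapes, attached at known positions along $\gamma'$. Each tree edge contributes a factor $x_e^2$. Sum over the labels of the tree vertices, starting from the leaves. Each sum is at most one, because the lines of $x$ have norm at most one. Consequently,
\[
\E_\varepsilon\tr X^{2m}\le9^m\sum_{\gamma'}x(\gamma'),
\]
where $\gamma'$ ranges over even closed non-backtracking walks of length at most $2m$, including those of length zero.

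\paragraph{Counting the remaining walks.}
The edges of $\gamma'$ form a connected graph, rooted at the starting vertex, with $v\le m+1$ vertices and $v-1+g$ edges for some $g\ge0$. Each edge is used at least twice, and $x_e\le\min\{1,w_e\}$. So $x(\gamma')$ is at most the product of $w_e^2$ over the edges of this graph, and
\[
\E\,x(\gamma')\le d^{-(v-1+g)} .
\]
Every vertex other than the root has degree at least two, and the numbers $\deg-2$ sum to $2g-2$. Hence all degrees are at most $2g+1$. The graph therefore carries at most $(2g+2)^{2m}$ walks of length at most $2m$ from its root.

There are at most $4^vd^vv^{2g}$ such rooted graphs: choose a plane spanning tree, its labels, and $g$ further edges. Since $v^2/d\le d^{-1/2}\le\exp(-m/2)$, we obtain
\[
\E\tr X^{2m}\le9^md\sum_{v\le m+1}4^v\sum_{g\ge0}\big[\exp(-g/2)(2g+2)^2\big]^m\le c^m ,
\]
where we used $d\le\exp(m+1)$. By Jensen's inequality, $\E\nop{X}^2\le c$. \qed

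\section{Proof of Proposition~\ref{PropNP}}

For the lower bound, let $I$ be a largest independent set. Use the cells $\{j\}\times I$ for $j\in I$, with heights one. The resulting matrices have rank one. Each cell has mass exactly $1/n$, so~\eqref{EqnAssouad} gives $\Risk(\pi_G)\ge\iota(G)/(4n)$.

For the upper bound, link row $j$ to column $k$ whenever a nonzero value is observed at $(j,k)$. If a row and a column are joined by a path of links, then their entry in a rank-one matrix is the alternating product of the values along the path and their inverses. Output this value when there is such a path, and zero otherwise. Each entry of the estimate is either correct or zero, so the loss is at most one.

Every adjacent pair has mass at least $1/(2N^2)$. All of them are observed, except with probability at most $N^2\exp(-N^2/2)\le11/n$. Suppose that they are. The only errors with positive mass are then at diagonal entries $(j,j)$ with $j\in U=\{j:\Ts_{jj}\ne0\}$. Since $\Ts$ has rank one, it has no zero in $U\times U$. If the component of $j$ in the induced graph $G[U]$ is not bipartite, then an odd closed walk through $j$ links row $j$ to column $j$, and $\Ts_{jj}$ is recovered. The bipartite components of $G[U]$ contain at most $2\iota(G)$ vertices in total. So the risk is at most $(2\iota(G)+11)/n$. \qed

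\section{Proof of Proposition~\ref{PropLD}}

\paragraph{Part (a).}
Where $\Theta_{jk}\ne0$, we have $w_{jk}=\eta$. So under $\mathbb P$ the count of $(j,k,y)$ has conditional mean $\mu(1+\phi_{jky})$, where
\[
\mu=\frac D{2N},\qquad\phi_{jky}=(1-\eta)A_{jk}B_{jk}+y\eta\Theta_{jk}.
\]
The orthonormal Charlier polynomial of degree $m$ for $\mathrm{Poisson}(\mu)$ has mean $(\sqrt\mu\,\phi)^m/\sqrt{m!}$ under $\mathrm{Poisson}(\mu(1+\phi))$. Expanding in products of these polynomials, the squared norm of the projection equals $\sum_{m\le N/h^4}\E\Gamma^m/m!$. Here
\[
\Gamma=\mu\sum_{j,k,y}\phi_{jky}\phi'_{jky}
=\frac DN\sum_{j,k}\Big[(1-\eta)^2ABA'B'+\frac{\eta^2}4(A-B)(A'-B')\Big]_{jk},
\]
primes on $\phi$, $A$ and $B$ denote an independent copy, and products of matrices are entrywise.

An entrywise product of $i$ independent copies of $A$ has the same form as $A$, with a Hadamard matrix $\Had_K$ of order $K=h^i$. The sum of its entries, divided by $N$, is $U_K=u^T\Had_Ku'/N$. Here $u$ and $u'$ are independent, and each is a sum of $N$ independent, randomly signed, uniformly chosen coordinate vectors of $\R^K$. Let $g$ and $g'$ be independent standard Gaussian vectors in $\R^K$. For fixed $z\in\R^K$ and $1\le m\le N/K$, Bernstein's inequality gives
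\[
\|\langle z,u\rangle\|_{L^m}\lesssim\|z\|_2\big(\sqrt{mN/K}+m\big)\lesssim\sqrt{N/K}\,\|\langle z,g\rangle\|_{L^m}.
\]
Apply this conditionally to $u$ and then to $u'$. Since $\Had_K/\sqrt K$ is orthogonal,
\begin{equation}
\label{EqnU}
\|U_K\|_{L^m}\lesssim K^{-1/2}\|\langle g,g'\rangle\|_{L^m}\lesssim\sqrt m+m/\sqrt K .
\end{equation}
Using~\eqref{EqnU} with $K=h^4$ and $K=h^2$, we get
\[
\|\Gamma\|_{L^m}\lesssim D\sqrt m+\Big(\frac D{h^2}+\frac{D\eta^2}h\Big)m\le D\sqrt m+2c_3m .
\]
As $m!\ge(m/\mathrm e)^m$, the term of index $m\ge1$ is at most $\big(c(D/\sqrt m+c_3)\big)^m$, with $c$ independent of $c_3$. For small enough $c_3$ these bounds are summable, and they do not depend on $N$.

\paragraph{Part (b).}
By~\eqref{EqnU}, the average of the entries $A_{jk}B_{jk}$ tends to zero in probability. So under both laws there are at least $2n$ observations with probability $1-o(1)$. Put them in random order. Under $\mathbb P$, given $A$, $B$ and the number of observations, they are i.i.d.\ samples from~\eqref{EqnModel} with $\pi\propto w$ and $\Ts=\Theta\in\M(2h,1)$. Since $\Theta_{jk}^2=(1-A_{jk}B_{jk})/2$, we have $\np{\Theta}^2\to\eta/2$ in probability. Under $\mathbb Q$, they are i.i.d.\ samples with $\pi$ uniform and $\Ts=0$.

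Run the estimator on the first $n$ observations, and clip its entries to $[-1,1]$, which cannot increase the error. From the next $n$ observations, compute
\[
J=\frac1n\sum_{i=n+1}^{2n}\big(2y_i\Th_{e_i}-\Th_{e_i}^2\big).
\]
Its conditional mean is $\np{\Ts}^2-\np{\Th-\Ts}^2$. This is at most zero under $\mathbb Q$, and at least $\eta/4-o(1)$ with probability $1-o(1)$ under $\mathbb P$. The summands are bounded, so by Hoeffding's inequality the test $\one\{J>\eta/8\}$ has vanishing errors. \qed

\begin{thebibliography}{99}
\small

\bibitem{BBK} F. Benaych-Georges, C. Bordenave and A. Knowles. Spectral radii of sparse random matrices. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 56, 2020.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CH} D. Chawin and I. Haviv. New hardness results for low-rank matrix completion. arXiv:2506.18440, 2025.

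\bibitem{CXY} Y. Chen, X. Xi and C. L. Yu. Entry-specific matrix estimation under arbitrary sampling patterns through the lens of network flows. arXiv:2409.03980, 2024.

\bibitem{DKMZ} A. Decelle, F. Krzakala, C. Moore and L. Zdeborov\'a. Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. \emph{Phys. Rev. E}, 84, 2011.

\bibitem{DHSS} J. Ding, Y. Hua, L. Slot and D. Steurer. Low degree conjecture implies sharp computational thresholds in stochastic block model. arXiv:2502.15024, 2025.

\bibitem{Dudley} R. M. Dudley. Central limit theorems for empirical measures. \emph{Ann. Probab.}, 6, 1978.

\bibitem{FO} U. Feige and E. Ofek. Spectral techniques applied to sparse random graphs. \emph{Random Structures Algorithms}, 27, 2005.

\bibitem{FS} R. Foygel and N. Srebro. Concentration-based guarantees for low-rank matrix reconstruction. In \emph{COLT}, 2011.

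\bibitem{HMRW} M. Hardt, R. Meka, P. Raghavendra and B. Weitz. Computational limits for matrix completion. In \emph{COLT}, 2014.

\bibitem{HLM} S. Heimlicher, M. Lelarge and L. Massouli\'e. Community detection in the labelled stochastic block model. arXiv:1209.2910, 2012.

\bibitem{HS} S. B. Hopkins and D. Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. In \emph{FOCS}, 2017.

\bibitem{KMO} R. H. Keshavan, A. Montanari and S. Oh. Matrix completion from noisy entries. \emph{J. Mach. Learn. Res.}, 11, 2010.

\bibitem{Klopp14} O. Klopp. Noisy low-rank matrix completion with general sampling distribution. \emph{Bernoulli}, 20, 2014.

\bibitem{Klopp15} O. Klopp. Matrix completion by singular value thresholding: sharp bounds. \emph{Electron. J. Stat.}, 9, 2015.

\bibitem{KLT} V. Koltchinskii, K. Lounici and A. B. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \emph{Ann. Statist.}, 39, 2011.

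\bibitem{KWB} D. Kunisky, A. S. Wein and A. S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636, 2019.

\bibitem{LLV} C. M. Le, E. Levina and R. Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms}, 51, 2017.

\bibitem{LA} A. Ledent and R. Alves. Generalization analysis of deep non-linear matrix completion. In \emph{ICML}, 2024.

\bibitem{LW} D. Liu and H. Weng. Sharp bounds for multiple models in matrix completion. arXiv:2411.13199.

\bibitem{Mao} S. Mao. The polynomial-time low-degree conjecture is false. arXiv:2607.20318, 2026.

\bibitem{NW} S. Negahban and M. J. Wainwright. Restricted strong convexity and weighted matrix completion: optimal bounds with noise. arXiv:1009.2118, 2010; \emph{J. Mach. Learn. Res.}, 13, 2012.

\bibitem{RFP} B. Recht, M. Fazel and P. A. Parrilo. Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization. \emph{SIAM Rev.}, 52, 2010.

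\bibitem{SalSre} R. Salakhutdinov and N. Srebro. Collaborative filtering in a non-uniform world: learning with the weighted trace norm. In \emph{NIPS}, 2010.

\bibitem{Seginer} Y. Seginer. The expected norm of random matrices. \emph{Combin. Probab. Comput.}, 9, 2000.

\bibitem{SAJ} N. Srebro, N. Alon and T. Jaakkola. Generalization error bounds for collaborative prediction with low-rank matrices. In \emph{NIPS}, 2004.

\bibitem{SS} N. Srebro and A. Shraibman. Rank, trace-norm and max-norm. In \emph{COLT}, 2005.

\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{Warren} H. E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 133, 1968.

\bibitem{ZK} Y. Zhang and J. Kileel. Covering number of real algebraic varieties and beyond: improved bounds and applications. arXiv:2311.05116, 2023.

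\bibitem{Zuck} D. Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory Comput.}, 3, 2007.

\end{thebibliography}

\end{document}
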